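\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Oba}{\overline{\Omega}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Cup}{\overline{\mathcal{C}}}
\newcommand{\Clow}{\underline{\mathcal{C}}}
\newcommand{\lipl}{\mathrm{Lip}_{loc}}

\title[Eikonal equation via descent curves]{A short proof of the equivalence of solutions\\ of eikonal equation in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

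\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Liu, Shanmugalingam and Zhou that curve-based, slope-based and Monge solutions of the eikonal equation in a complete length space coincide. The local equivalence and its counterpart for the Dirichlet problem are both deduced from the definitions and one elementary lemma on descent curves. The argument removes the uniform continuity assumptions of the original results. It also shows that the three supersolution conditions agree for continuous functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

This paper deals with the eikonal equation
\begin{equation}\label{eikonal}
|\nabla u|(x)=f(x)\quad\text{in $\Omega$,}
\end{equation}
where $\Omega$ is an open subset of a metric space $(\X,d)$ and $f$ is positive and continuous. There are three well-known ways to interpret it. Giga, Hamamuki and Nakayasu \cite{GHN} test $u$ along curves, which leads to curve-based solutions (c-solutions). Ambrosio and Feng \cite{AF} and Gangbo and \'Swi\k{e}ch \cite{GaS2, GaS} test $u$ with functions whose local slopes are well behaved, which leads to slope-based solutions (s-solutions). Liu, Shanmugalingam and Zhou \cite{LShZ}, extending a Euclidean notion of Newcomb and Su \cite{NeSu}, prescribe the rate of steepest descent of $u$ at every point, which leads to Monge solutions. The definitions are recalled in Section~\ref{sec:review}.

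The two main theorems of \cite{LShZ} say that these interpretations agree. Our purpose is to give a simpler proof of both.

\subsection{Equivalence for the Dirichlet problem}

Suppose that any two points of $\X$ are joined by a rectifiable curve, and let $\tilde d(x,y)$ be the infimum of the lengths of such curves from $x$ to $y$. The two metrics are assumed to be compatible in the sense that
\begin{equation}\label{compatible}
\tilde d(x_n,x)\to0\quad\text{whenever}\quad d(x_n,x)\to 0.
\end{equation}
A modulus is a nondecreasing function $\sigma:[0,\infty)\to[0,\infty)$ with $\sigma(0+)=0$.

\begin{thm}[Equivalence for the Dirichlet problem]\label{thm dirichlet}
Let $(\X,d)$ be a complete rectifiably connected metric space satisfying \eqref{compatible}. Let $\Omega\subsetneq\X$ be open and $\tilde d$-bounded, and let $f\in C(\Omega)$ with $\inf_\Omega f>0$. Then every c-solution $u$ of \eqref{eikonal} in the metric $d$ is a locally Lipschitz s-solution in the metric $\tilde d$. If moreover
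\begin{equation}\label{boundary}
|u(x)-\zeta(y)|\le\sigma(\tilde d(x,y))\quad\text{for all $x\in\Omega$, $y\in\pO$}
\end{equation}
for some $\zeta\in C(\pO)$ and some modulus $\sigma$, then no other c-solution or s-solution satisfies \eqref{boundary}, even with a different modulus.
\end{thm}

This is \cite[Theorem 1.1]{LShZ}, where $f$ and $\zeta$ are in addition uniformly continuous in the uniqueness part.

\subsection{Local equivalence}

We obtain Theorem~\ref{thm dirichlet} from the following result, in which no boundary data appear.

\begin{thm}[Local equivalence]\label{thm local}
Let $\Omega$ be an open subset of a complete length space $(\X,d)$, and let $u,f\in C(\Omega)$ with $f>0$. For the equation \eqref{eikonal}, each of the following properties implies the other two:
\begin{enumerate}
\item[(a)] $u$ is a local c-solution;
\item[(b)] $u$ is an s-solution;
\item[(c)] $u$ is a Monge solution.
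\end{enumerate}
A function with these properties is locally Lipschitz and satisfies
\begin{equation}\label{regular}
|\nabla u|=|\nabla^-u|=f\quad\text{everywhere in $\Omega$.}
\end{equation}
\end{thm}

This contains \cite[Theorem 1.2]{LShZ}, which requires local uniform continuity of $f$ and, in (b), of $u$.

The proof in \cite{LShZ} draws on the well-posedness theory of all three notions. It passes from (b) to (c) by applying the comparison principle \cite[Theorem 5.3]{GaS} twice, and this is where uniform continuity enters. It passes from (a) to (c) through the optimality inequalities \cite[Propositions 2.6 and 2.8]{GHN}. To go from (c) to (a), it solves a Dirichlet problem in a ball by the control-theoretic existence theorem of \cite{GHN}, estimates the value function near the boundary, and applies a comparison principle for Monge solutions proved with Ekeland's variational principle. The later account in \cite[Section 5]{LZ} also goes through the value function.

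None of these results is assumed here. They are replaced by Lemma~\ref{lem descent}: if the sub-slope of a continuous function, bounded from below, exceeds a positive rate, then one can travel to the boundary while descending at essentially that rate. The curve so obtained is exactly what the definition of c-supersolutions asks for. Its endpoint gives a minimum principle, which yields the Lipschitz continuity of s-subsolutions and the uniqueness in Theorem~\ref{thm dirichlet}. Each remaining implication is immediate or needs one explicit test function.

Subsolutions and supersolutions are treated independently, so we also see that every Monge supersolution and every continuous s-supersolution is a local c-supersolution (Proposition~\ref{prop super}). For continuous functions this answers a question raised in the introduction of \cite{LShZ}. We do not consider supersolutions that are only lower semicontinuous.

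Several earlier ideas lie behind our argument. The maximality argument in Lemma~\ref{lem descent} is the one underlying Ekeland's principle \cite{Ek}, applied to curves in place of points. Transfinite descent is used in \cite{DS, DLS} to compare functions through their slopes. Two recent results are particularly close to the lemma. For functions with continuous sub-slope on a compact space, Salas, Tapia-Garc\'ia and Venegas \cite[Lemma 3.1]{STV} prolong the descent curves of \cite{DIL} to the boundary by Zorn's lemma. In complete length spaces, Liu and Wiranata \cite[Theorem 2.2]{LW} use Ekeland's principle to compare the value of a Monge supersolution at the center of a ball with its infimum on the sphere. Our lemma controls the function along the whole curve, and by allowing a small error it needs neither compactness nor an existence theorem for descent curves. The implications from Monge to viscosity inequalities at a test point are essentially as in \cite{LShZ}, and comparison with cones is a classical device (cf.\ \cite{BC}).

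After reviewing the definitions in Section~\ref{sec:review}, we prove the descent lemma in Section~\ref{sec:descent}, Theorem~\ref{thm local} in Section~\ref{sec:local} and Theorem~\ref{thm dirichlet} in Section~\ref{sec:dirichlet}.

\section{Notions of solutions in metric spaces}\label{sec:review}

We write $B_r(x)$ for open balls and call a curve \emph{admissible} if it is $1$-Lipschitz. By arc-length parametrization, $\X$ is a length space if and only if
\begin{equation}\label{length}
\text{for any $\ell>d(x,y)$, some admissible curve $[0,\ell]\to\X$ runs from $x$ to $y$.}
\end{equation}
As is customary, the extrema in viscosity tests are local ones.

\subsection{Curve-based solutions}

For an open set $U$ and a curve $\xi:\R\to\X$ with $\xi(0)\in U$, let $(T^-_U[\xi],T^+_U[\xi])$ be the largest interval around $0$ on which $\xi$ stays in $U$. The next definition makes sense in any metric space.

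\begin{defi}[Curve-based solutions \cite{GHN, LShZ}]\label{def c}
Let $u\in C(\Omega)$. It is a \emph{c-subsolution} of \eqref{eikonal} if $|\phi'(t_0)|\le f(\xi(t_0))$ whenever $\xi:\R\to\Omega$ is admissible, $\phi\in C^1(\R)$, and $u\circ\xi-\phi$ has a local maximum at $t_0$. (By translation, one may take $t_0=0$.)

Let $U\subset\Omega$ be open, $x\in U$ and $\vep>0$. An \emph{$\vep$-pair at $x$ in $U$} consists of an admissible curve $\xi:\R\to\X$, with $\xi(0)=x$ and $T^\pm=T_U^\pm[\xi]$ finite, and a lower semicontinuous function $w$ on $(T^-,T^+)$ such that
\begin{equation}\label{pair1}
w(0)=u(x),\qquad w\ge u\circ\xi-\vep,
\end{equation}
and
\begin{equation}\label{pair2}
|\phi'(t_0)|\ge f(\xi(t_0))-\vep
\end{equation}
whenever $\phi\in C^1(\R)$ and $w-\phi$ has a local minimum at $t_0\in(T^-,T^+)$.

The function $u$ is a \emph{c-supersolution} if there is an $\vep$-pair at $x$ in $\Omega$ for all $x\in\Omega$ and $\vep>0$. It is a \emph{local c-supersolution} if each $x\in\Omega$ has a ball $B_r(x)\subset\Omega$ in which there is an $\vep$-pair at $x$ for all $\vep>0$. A \emph{(local) c-solution} is a c-subsolution that is also a (local) c-supersolution.
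\end{defi}

Restricting $w$ shows that c-solutions are local c-solutions.

\subsection{Slope-based and Monge solutions}

From here to the end of Section~\ref{sec:local}, $(\X,d)$ is a complete length space. The slope and the sub-slope of a function $v$ are
\[
|\nabla v|(x)=\limsup_{y\to x}\frac{|v(x)-v(y)|}{d(x,y)},\qquad
|\nabla^-v|(x)=\limsup_{y\to x}\frac{\max\{v(x)-v(y),0\}}{d(x,y)}.
\]
They take values in $[0,\infty]$ and are zero at an isolated point. Let $\Clow(\Omega)$ consist of those $\psi\in\lipl(\Omega)$ for which $|\nabla\psi|$ is continuous and equal to $|\nabla^-\psi|$, and let $\ol{\mathcal{C}}(\Omega)=-\Clow(\Omega)$. The upper semicontinuous envelope of $|\nabla\psi|$ is denoted by $|\nabla\psi|^*$.

\begin{defi}[Slope-based solutions \cite{GaS}]\label{def s}
A function $u\in C(\Omega)$ is an \emph{s-subsolution} of \eqref{eikonal} if
\[
|\nabla\psi_1|(x)\le f(x)+|\nabla\psi_2|^*(x)
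\]
whenever $\psi_1\in\Clow(\Omega)$, $\psi_2\in\lipl(\Omega)$, and $u-\psi_1-\psi_2$ has a local maximum at $x$. It is an \emph{s-supersolution} if
\[
|\nabla\psi_1|(x)\ge f(x)-|\nabla\psi_2|^*(x)
\]
whenever $\psi_1\in\ol{\mathcal{C}}(\Omega)$, $\psi_2\in\lipl(\Omega)$, and $u-\psi_1-\psi_2$ has a local minimum at $x$. An \emph{s-solution} has both properties.
\end{defi}

\begin{defi}[Monge solutions \cite{LShZ}]
A function $u\in\lipl(\Omega)$ is a \emph{Monge subsolution}, \emph{supersolution} or \emph{solution} of \eqref{eikonal} if, respectively, $|\nabla^-u|\le f$, $|\nabla^-u|\ge f$ or $|\nabla^-u|=f$ at every point of $\Omega$.
\end{defi}

Two facts follow at once from the definition of the sub-slope. First,
\begin{equation}\label{cone}
\text{if $a>|\nabla^-v|(x)$, then $v+a\,d(x,\cdot)$ has a local minimum at $x$.}
\end{equation}
Second, if $v-v_1-v_2$ has a local minimum at $x$, then
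\begin{equation}\label{sum}
|\nabla^-v|(x)\le|\nabla^-v_1|(x)+|\nabla^-v_2|(x).
\end{equation}

We also use the standard test functions of \cite{GaS2, GaS}: if $\rho=d(x,\cdot)$ and $A\ge0$, then
\begin{equation}\label{square}
A\rho^2\in\Clow(\Omega)\quad\text{and}\quad|\nabla(A\rho^2)|=2A\rho.
\end{equation}
To check this, let $z\ne x$ and let $t>0$ be small. Join $z$ to $x$ by an admissible curve on $[0,\rho(z)+t^2]$. Its position $y$ at time $t$ satisfies $d(y,z)\le t$ and $\rho(z)-\rho(y)\ge t-t^2$. As $\rho$ is $1$-Lipschitz, we get $|\nabla^-\rho|(z)=|\nabla\rho|(z)=1$. Hence both slopes of $A\rho^2$ equal $2A\rho$ away from $x$, and both vanish at $x$.

\section{Descent curves and uniqueness}\label{sec:descent}

The following lemma is the only place where completeness is used.

\begin{lem}[Descent to the boundary]\label{lem descent}
Let $U\subset\X$ be open, and let $v,g\in C(\ol U)$ satisfy $\inf v>-\infty$, $\inf g>0$ and $|\nabla^-v|>g$ in $U$. Then for any $x\in U$ and $\vep>0$ there is an admissible curve $\xi:[0,T]\to\ol U$ with $\xi(0)=x$, $\xi([0,T))\subset U$ and $\xi(T)\in\partial U$, such that
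\begin{equation}\label{descent}
E_\xi(t):=v(\xi(t))-v(x)+\int_0^tg(\xi(s))\,ds\le\vep\quad\text{for all $t\in[0,T]$.}
\end{equation}
\end{lem}

\begin{proof}
Consider the admissible curves $\xi:[0,T]\to\ol U$, $T\ge0$, that start at $x$ and satisfy both \eqref{descent} and $E_\xi(T)\le0$. Order them by extension. The curve with $T=0$ is one of them, and all of them satisfy $T\inf g\le v(x)-\inf v$. The union of a chain is therefore a $1$-Lipschitz curve on a bounded interval. It extends to the closed interval by completeness, and the two conditions persist because $E_\xi$ is continuous. By Zorn's lemma there is a maximal curve $\xi:[0,T]\to\ol U$.

Suppose that $z=\xi(T)$ lies in $U$. Choose $c$ with $g(z)<c<|\nabla^-v|(z)$, and then $\delta>0$ so small that $B_\delta(z)\subset U$ and
\[
g\le c,\qquad v-v(z)+c\delta\le\vep\qquad\text{in $B_\delta(z)$.}
\]
There is $y\in B_\delta(z)$ with $v(y)+c\,d(y,z)<v(z)$, and so $v(y)+c\ell\le v(z)$ for some $\ell\in(d(y,z),\delta)$. By \eqref{length} we can prolong $\xi$ to an admissible curve $\eta$ on $[0,T+\ell]$ that ends at $y$. The new piece lies in $B_\delta(z)$, and $E_\xi(T)\le 0$, so
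\[
E_\eta(T+t)\le v(\eta(T+t))-v(z)+ct\quad\text{for $0\le t\le\ell$.}
\]
The right side is at most $\vep$, and at $t=\ell$ it is at most $0$. This contradicts maximality. Thus $\xi$ reaches $\partial U$, and we stop it when it first does so.
\end{proof}

\begin{cor}[Minimum principle]\label{cor min}
Let $U\subset\X$ be open, and let $v\in C(\ol U)$ be bounded from below with $\inf_U|\nabla^-v|>0$. Then $v\ge\inf_{\partial U}v$ in $U$.
\end{cor}

\begin{proof}
Take $g$ to be a small positive constant, put $t=T$ in \eqref{descent}, and let $\vep\to0$.
\end{proof}

Uniqueness now follows from the usual scaling argument (cf.\ \cite{Is} and \cite[Theorem 4.2]{LShZ}). It is needed only for Theorem~\ref{thm dirichlet}.

\begin{cor}[Comparison principle]\label{cor comparison}
Assume that $\inf_\Omega f>0$. Let $u,v\in C(\Oba)$ be bounded, with $|\nabla^-u|\le f\le|\nabla^-v|$ in $\Omega$ and $u\le v$ on $\pO$. Then $u\le v$ in $\Omega$.
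\end{cor}

\begin{proof}
For $0<\lambda<1$, \eqref{sum} gives $f\le|\nabla^-v|\le|\nabla^-(v-\lambda u)|+\lambda f$. Hence Corollary~\ref{cor min} applies to $v-\lambda u$ and yields
\[
v-\lambda u\ge\inf_{\pO}(v-\lambda u)\ge-(1-\lambda)\sup|u|\quad\text{in $\Omega$.}
\]
Let $\lambda\to1$.
\end{proof}

\section{Local equivalence of solutions}\label{sec:local}

\subsection{Subsolutions}

We first show that all three subsolution properties amount to a bound on the full slope.

\begin{prop}[Equivalence of subsolutions]\label{prop sub}
Let $u,f\in C(\Omega)$ with $f\ge0$. For the equation \eqref{eikonal}, the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is a c-subsolution;
\item[(ii)] $u$ is an s-subsolution;
\item[(iii)] $u$ is a Monge subsolution;
\item[(iv)] $u\in\lipl(\Omega)$ and $|\nabla u|\le f$ in $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (iv) implies (iii).

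(iii)$\Rightarrow$(i). Let $u\circ\xi-\phi$ have a local maximum at $0$, and let $a>f(\xi(0))$. By \eqref{cone},
\[
\phi(0)-\phi(t)\le u(\xi(0))-u(\xi(t))\le a|t|
\]
for small $t$ of either sign. Hence $|\phi'(0)|\le a$, and we let $a\to f(\xi(0))$.

(iii)$\Rightarrow$(ii). If $\psi_1\in\Clow(\Omega)$ and $u-\psi_1-\psi_2$ has a local maximum at $x$, then $\psi_1-u-(-\psi_2)$ has a local minimum there. By \eqref{sum},
\[
|\nabla\psi_1|(x)=|\nabla^-\psi_1|(x)\le f(x)+|\nabla\psi_2|^*(x).
\]

It remains to derive (iv) from (i) and from (ii). Fix $x_0\in\Omega$ and $c>f(x_0)$. Take $B=B_{3r}(x_0)$ so small that $\ol B\subset\Omega$, $u$ is bounded on $\ol B$, and $\sup_Bf<c$. It is enough to find $K\ge0$ such that
\begin{equation}\label{lip}
u(y)-u(x)\le c\,d(x,y)+Kd(x,y)^2\quad\text{for all $x,y\in B_r(x_0)$,}
\end{equation}
since then $u$ is Lipschitz in $B_r(x_0)$ and $|\nabla u|(x_0)\le c$.

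(i)$\Rightarrow$(iv). Let $x,y\in B_r(x_0)$ and $d(x,y)<\ell<2r$. Join $x$ to $y$ by an admissible curve on $[0,\ell]$, and extend it by constants to $\xi:\R\to B$. The function $u(\xi(t))-c|t|$ attains its maximum over $\R$. A maximum at $t_0\ne0$, where $c|t|$ is locally affine, would give $c\le f(\xi(t_0))$, which is false. So the maximum is at $0$, and $u(y)-c\ell\le u(x)$. Letting $\ell\to d(x,y)$ gives \eqref{lip} with $K=0$.

(ii)$\Rightarrow$(iv). Let $K=2r^{-2}\sup_{\ol B}|u|$. Fix $x\in B_r(x_0)$ and set
\[
\rho=d(x,\cdot),\qquad v=u(x)+c\rho+K\rho^2-u,\qquad U=B\setminus\{x\}.
\]
Then $v\ge0$ on $\partial U$, because $v(x)=0$ and $\rho\ge r$ on $\partial B$. Suppose that $z\in U$ and $a>|\nabla^-v|(z)$, and put $s=\rho(z)>0$. By \eqref{cone}, the function
\[
v+a\,d(z,\cdot)+\frac{c}{2s}(\rho-s)^2
\]
has a local minimum at $z$. In this function the terms linear in $\rho$ cancel. Thus $u-\psi_1-\psi_2$ has a local maximum at $z$, where
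\[
\psi_1=\Big(K+\frac{c}{2s}\Big)\rho^2,\qquad\psi_2=a\,d(z,\cdot).
\]
From (ii) and \eqref{square} we get $2Ks+c\le f(z)+a$. This shows that
\[
|\nabla^-v|\ge c-\sup_Bf>0\quad\text{in $U$.}
\]
By Corollary~\ref{cor min}, $v\ge0$ in $U$, and \eqref{lip} follows.
\end{proof}

\subsection{Supersolutions}

No Lipschitz continuity is required in the next result.

\begin{prop}[Equivalence of supersolutions]\label{prop super}
Let $u,f\in C(\Omega)$ with $f>0$. For the equation \eqref{eikonal}, the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is a local c-supersolution;
\item[(ii)] $u$ is an s-supersolution;
\item[(iii)] $|\nabla^-u|\ge f$ in $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(iii)$\Rightarrow$(ii). At a local minimum $x$ of $u-\psi_1-\psi_2$, \eqref{sum} gives
\[
f(x)\le|\nabla^-u|(x)\le|\nabla\psi_1|(x)+|\nabla\psi_2|^*(x).
\]

(ii)$\Rightarrow$(iii). If $a>|\nabla^-u|(x)$, then by \eqref{cone} we may test $u$ at $x$ with $\psi_1=0$ and $\psi_2=-a\,d(x,\cdot)$. This gives $a\ge f(x)$.

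(iii)$\Rightarrow$(i). Given $x\in\Omega$, take $U=B_r(x)$ so small that $\ol U\subset\Omega$, $u$ is bounded on $\ol U$, and $\inf_{\ol U}f>0$. It suffices to consider $0<\vep<\inf_{\ol U}f$. Let $\xi:[0,T]\to\ol U$ be given by Lemma~\ref{lem descent} with $v=u$ and $g=f-\vep$. Extend it to $\R$ as $\xi(\min\{|t|,T\})$, so that $T^\pm_U[\xi]=\pm T$, and define
\[
w(t)=u(x)-\int_0^{|t|}g(\xi(s))\,ds\quad\text{for $|t|<T$.}
\]
Then \eqref{pair1} is a restatement of \eqref{descent}. Since $w'(0-)=g(x)>-g(x)=w'(0+)$, no $C^1$ function touches $w$ from below at $0$. Elsewhere $w$ is differentiable with $|w'|=f\circ\xi-\vep$. Hence \eqref{pair2} holds too.

(i)$\Rightarrow$(iii). Suppose that $|\nabla^-u|(x)<a<b<f(x)$, and let $B_r(x)$ be as in Definition~\ref{def c}. By \eqref{cone} and the continuity of $f$, there is $\tau\in(0,r)$ such that
\[
u(y)\ge u(x)-a\tau\quad\text{and}\quad f(y)>b+\tau\qquad\text{whenever $d(x,y)\le\tau$.}
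\]
Choose $\vep\in(0,\tau)$ with $(1+b)\vep<(b-a)\tau$, and let $(\xi,w)$ be an $\vep$-pair at $x$ in $B_r(x)$. Since $d(x,\xi(t))\le|t|$, the function $w$ is defined on $[-\tau,\tau]$. For $\phi(t)=-b\sqrt{t^2+\vep^2}$, \eqref{pair1} gives
\[
(w-\phi)(\pm\tau)\ge u(x)+(b-a)\tau-\vep>u(x)+b\vep=(w-\phi)(0).
\]
So the lower semicontinuous function $w-\phi$ attains its minimum over $[-\tau,\tau]$ at an interior point $t_0$. By \eqref{pair2}, $b\ge|\phi'(t_0)|\ge f(\xi(t_0))-\vep>b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
By Propositions \ref{prop sub} and \ref{prop super}, each of (a), (b) and (c) holds if and only if $u\in\lipl(\Omega)$ and $|\nabla u|\le f\le|\nabla^-u|$ in $\Omega$. As $|\nabla^-u|\le|\nabla u|$, these inequalities are equivalent to \eqref{regular}.
\end{proof}

\section{Equivalence for the Dirichlet problem}\label{sec:dirichlet}

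We finally pass to rectifiably connected spaces by the change of metric used in \cite{LShZ}.

\begin{proof}[Proof of Theorem \ref{thm dirichlet}]
By $d\le\tilde d$ and \eqref{compatible}, the two metrics define the same topology. A $\tilde d$-Cauchy sequence is $d$-Cauchy and hence converges, so $(\X,\tilde d)$ is complete. If $\xi$ is admissible for $d$, then $\tilde d(\xi(s),\xi(t))\le|t-s|$, since the arc between these times has length at most $|t-s|$. Thus the two metrics have the same admissible curves. It follows that $\tilde d$ satisfies \eqref{length} and that the two metrics have the same c-solutions. The first assertion is now a consequence of Theorem~\ref{thm local} in $(\X,\tilde d)$.

Let $u$ satisfy \eqref{boundary}, and let $v$ be a c-solution or an s-solution that satisfies \eqref{boundary} with some modulus. By Theorem~\ref{thm local}, $|\nabla^-u|=|\nabla^-v|=f$ in the metric $\tilde d$. By \eqref{boundary}, setting $u=v=\zeta$ on $\pO$ makes both functions continuous on $\Oba$. We may assume $\Omega\ne\emptyset$, and then $\pO\neq\emptyset$ because $\X$ is connected. Since $\Omega$ is $\tilde d$-bounded, \eqref{boundary} with a fixed $y\in\pO$ shows that $u$ and $v$ are bounded. Corollary~\ref{cor comparison}, applied in both directions, gives $u=v$.
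\end{proof}

\end{document}
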